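\documentclass[10pt, a4paper]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[top=2cm, bottom=2cm, left=2cm, right=2cm]{geometry}
\usepackage{enumitem}
\numberwithin{equation}{section}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Dl}{\Delta_\lambda}
\newcommand{\nn}[1]{\|#1\|_\infty}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\artanh}{artanh}

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\begin{document}

\begin{center}
\large{\textbf{\uppercase{Strict Separation for the Nonlocal Cahn--Hilliard Equation\\ with Rough Interaction Kernels}}}
\end{center}
\begin{center}
Claude\\
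Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We study the nonlocal Cahn--Hilliard equation with constant mobility and a singular potential, for instance the logarithmic one. In three dimensions, its weak solutions are known to separate instantaneously from the pure phases when the interaction kernel belongs to $W^{1,1}$. We show that no differentiability of the kernel is needed. Separation holds for every symmetric kernel in $L^p$ with $p>1$, and even in $L\log^\nu L$ with $\nu>2$, on bounded Lipschitz domains and flat tori of any dimension. This covers the Riesz kernels of every positive order and the three-dimensional kernels of the form $\varrho(|x|)/|x|^2$, with $\varrho$ bounded, that occur in nonlocal-to-local limits. The proof freezes the interaction term in time and applies a maximum principle to a combination of the chemical potential and its time integral. For the logarithmic potential we then obtain a bound on the chemical potential that is uniform in the temperature, together with an algebraic separation rate whose exponent is arbitrarily close to the optimal one.
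\end{abstract}

\tableofcontents

\section{Introduction} \label{sec:intro}

A binary mixture that is quenched below its critical temperature splits into regions rich in one of its two components. In the diffuse-interface description of this process \cite{CH}, the unknown is the difference $\phi$ of the two concentrations. Only values in $[-1,1]$ are meaningful, and the endpoints represent the pure phases. Giacomin and Lebowitz \cite{GL} started from a lattice gas with long-range interactions and arrived at a free energy in which the usual gradient term is replaced by a double integral. We write it as
\begin{equation}\label{energy}
\mathcal{E}(\phi)=\int_\Omega\Big(F(\phi)+\frac{a}{2}\phi^2\Big)\dd x-\frac12\int_\Omega\int_\Omega J(x,y)\phi(x)\phi(y)\dd x\dd y .
\end{equation}
Here $J$ is a symmetric interaction kernel, typically $J(x,y)=K(x-y)$, and $a$ is a bounded function. The usual choices are $a=0$ and $a(x)=\int_\Omega J(x,y)\dd y-\theta_0$ with a constant $\theta_0$. The potential $F$ accounts for the entropy of mixing. Its prototype, at temperature $\theta>0$, is
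\begin{equation}\label{log}
F(r)=\frac{\theta}{2}\big[(1+r)\ln(1+r)+(1-r)\ln(1-r)\big],\qquad r\in[-1,1].
\end{equation}
With constant mobility, the conserved gradient flow of \eqref{energy} is the nonlocal Cahn--Hilliard equation
\begin{equation}\label{NCH}
\begin{cases}
\partial_t\phi=\Delta\mu & \text{in }\Omega\times(0,\infty),\\
\mu=a\phi-\JJ\phi+F'(\phi) & \text{in }\Omega\times(0,\infty),
\end{cases}
\qquad\text{where }\ \JJ\phi(x)=\int_\Omega J(x,y)\phi(y)\dd y .
\end{equation}
It is supplemented with the conditions
\begin{equation}\label{bc}
\partial_{\mathbf n}\mu=0\quad\text{on }\partial\Omega\times(0,\infty),\qquad \phi|_{t=0}=\phi_0\quad\text{in }\Omega,
\end{equation}
of which the first is void when $\Omega$ is a torus.

The singularity of $F'$ forces $|\phi|<1$ almost everywhere. The \emph{strict separation property} is the stronger statement that, for every $t_0>0$, one has $|\phi|\le 1-\delta$ on $\Omega\times[t_0,\infty)$ with some $\delta>0$. It allows one to treat $F$ as a smooth function, and it is the usual starting point for higher regularity and for the analysis of the long-time behavior.

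Let us recall what is known. For the local Cahn--Hilliard equation with the potential \eqref{log}, separation was proved in two dimensions by Miranville and Zelik \cite{MZ}, while the three-dimensional case is open. For \eqref{NCH}, Gal, Giorgini and Grasselli \cite{GGG17} settled the two-dimensional case by means of the Trudinger--Moser inequality, and they later gave a second proof based on De Giorgi's method \cite{GGG23}. Poiatti \cite{Poi} then solved the three-dimensional problem. Giorgini \cite{Gio} gave a further proof, with applications to the global attractor, and Gal and Poiatti \cite{GP} enlarged the class of potentials. Extensions to convection and to dynamic boundary conditions can be found in \cite{PS,LW}. The equation with a viscous term is treated in \cite{GG}.

All these three-dimensional results assume that $K\in W^{1,1}_{\mathrm{loc}}$. The assumption is central to their proofs, which rewrite \eqref{NCH} as a second order equation with the bounded flux $\nabla K*\phi$ and test it with truncations of $\phi$. Yet it excludes natural interactions. The Riesz kernel $|x|^{s-d}$ is locally integrable for all $s>0$, but it belongs to $W^{1,1}_{\mathrm{loc}}$ only for $s>1$. Another example is $\varrho(|x|)/|x|^2$, where $\varrho$ is a mollifier. Davoli, Ranetbauer, Scarpa and Trussardi \cite{DRST} single out these kernels as the natural ones for approximating the local equation. They observe that such kernels fall outside the $W^{1,1}$ theory, and they prove well-posedness on the torus. To our knowledge, it has remained open whether separation holds in three dimensions without a weak derivative of the kernel.

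The aim of this paper is to answer this question. We prove that every weak solution of \eqref{NCH}--\eqref{bc} whose initial datum is not a pure phase separates instantaneously, as soon as the kernel is slightly better than integrable (see Theorem \ref{th:main}). The dimension is arbitrary, the domain need only be Lipschitz, and $J$ need not be a convolution kernel. The separation constant depends on the initial datum only through its mean. For the potential \eqref{log}, we also show that $1-|\phi(t)|\geq e^{-C/\theta}\min\{t,1\}^{\gamma}$ for every $\gamma>1$, with $C$ independent of $\theta$ (see Theorem \ref{th:log}). No exponent $\gamma<1$ is possible.

The proof never differentiates $\JJ\phi$ in space. If $\JJ\phi$ did not depend on time, then $\mu$ would obey the maximum principle, however rough $\JJ\phi$ might be. We therefore freeze $\JJ\phi$ at a time $T$, and we compare $\phi$ with the solutions of the frozen equation that start from $\phi$ at times approaching $T$ dyadically. Two consecutive frozen solutions are close only in a weak sense, namely through the time integrals of their chemical potentials. The main step turns this weak information into a pointwise bound on the chemical potential (see Lemma \ref{lem:bernstein} and Proposition \ref{prop:smoothing}). Several ingredients are classical. Integration in time is the transformation of Baiocchi and Duvaut \cite{Bai,Duv}. Summing the errors of frozen problems over dyadic scales is the perturbative approach to Schauder estimates \cite{Caf,Wang}. Our auxiliary function is modeled on those behind the regularizing effects of Aronson and B\'enilan \cite{AB} and of Crandall and Pierre \cite{CP}, and a structure condition like the one we impose on $F'$ appears in \cite{CP}. The difference is that we apply the argument to a pair of solutions.

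Some questions are left open. Our condition on the kernel misses a logarithmically thin part of $L^1$. Moreover, the method does not reach non-integrable kernels, such as those of \cite{ABG}, nor the local equation in three dimensions. \medskip

\textbf{Plan of the paper.} Section \ref{sec:main} fixes the notation and contains the assumptions and the main results. Section \ref{sec:proof1} establishes existence, separation and uniqueness. Section \ref{sec:proof2} deals with the logarithmic potential.

\section{Preliminaries and Main Results}\label{sec:main}

\subsection{Preliminaries}

Throughout, $\Omega$ is either a bounded, connected Lipschitz domain in $\mathbb{R}^d$ or a flat $d$-dimensional torus, with $d\ge1$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and the norm of $L^2(\Omega)$, and $\nn{\cdot}$ for the norm of $L^\infty(\Omega)$. We set $V=H^1(\Omega)$ and denote the mean of $f\in V^*$ by $\overline f$. If $\overline f=0$, then $\NN f\in V$ is the solution with zero mean of
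\[
(\nabla\NN f,\nabla v)=\langle f,v\rangle,\qquad\forall\,v\in V,
\]
and we put $\|f\|_*=\|\nabla\NN f\|$. For $\lambda\in(0,1)$, let $R_\lambda=(I-\lambda\Delta)^{-1}$ be the resolvent of the Neumann (or periodic) Laplacian.

We use two classical facts, both obtained by Stampacchia's truncation method (see \cite{St}). First, $R_\lambda$ preserves positivity and $R_\lambda1=1$. Second, there is a constant $C_\Omega$ such that
\begin{equation}\label{Ninf}
\nn{\NN f}\le C_\Omega\nn{f}\qquad\text{for all } f\in L^\infty(\Omega)\text{ with }\overline f=0 .
\end{equation}
The Yosida approximation
\[
\Dl=\lambda^{-1}(R_\lambda-I)=\Delta R_\lambda
\]
is a bounded operator on $L^\infty(\Omega)$. It annihilates constants, and its values have zero mean. The spectral theorem gives
\begin{equation}\label{inverse}
(\NN+\lambda)\Dl f=-(f-\overline f),\qquad \Dl(\NN+\lambda)(f-\overline f)=-(f-\overline f),\qquad\forall\,f\in L^2(\Omega).
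\end{equation}
The following comparison principle will be used repeatedly.

\begin{lemma}\label{lem:comp}
Let $Y\in \mathcal C^1([t_0,t_1];L^\infty(\Omega))$, and let $b\in L^\infty(\Omega\times(t_0,t_1))$ be nonnegative.
\begin{enumerate}[label=(\roman*)]
\item If $Y(t_0)\ge0$ and $\partial_tY\ge b\Dl Y$ a.e. on the set $\{Y<0\}$, then $Y\ge0$.
\item If $\partial_tY=b\Dl Y+e$ with $e\in\mathcal C([t_0,t_1];L^\infty(\Omega))$, then $\nn{Y(t)}\le\nn{Y(t_0)}+\int_{t_0}^t\nn{e(s)}\dd s$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Y^-=\max\{-Y,0\}$ and $y(t)=\nn{Y^-(t)}$. On $\{Y<0\}$ we have $\lambda\Dl Y=R_\lambda Y-Y\ge-y$. Hence $\partial_tY^-\le\lambda^{-1}\|b\|_{L^\infty}\,y$ almost everywhere, and so $y(t)\le\lambda^{-1}\|b\|_{L^\infty}\int_{t_0}^ty(s)\dd s$. Gronwall's lemma yields (i). For (ii), apply (i) to the two functions $\nn{Y(t_0)}+\int_{t_0}^t\nn{e(s)}\dd s\pm Y(t)$.
\end{proof}

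\subsection{Main results}

We work under the following assumptions.
\begin{enumerate}[label=\textbf{(H\arabic*)}]
\item The kernel $J:\Omega\times\Omega\to\mathbb{R}$ is measurable and symmetric. Its tail function
\[
\Theta(N)=\esssup_{x\in\Omega}\int_{\{y\,:\,|J(x,y)|>N\}}|J(x,y)|\dd y,\qquad N\ge0,
\]
satisfies
\[
\Theta(0)<\infty,\qquad\int_1^\infty\sqrt{\Theta(N)}\,\frac{\dd N}{N}<\infty .
\]
\item $F\in\mathcal C([-1,1])\cap\mathcal C^3((-1,1))$ and $F'(r)\to\pm\infty$ as $r\to\pm1$. Moreover, there is $\kappa>1$ such that
\[
F'(r)F'''(r)\ge\kappa F''(r)^2\qquad\text{for all } r \text{ sufficiently close to }\pm1 .
\]
\item $a\in L^\infty(\Omega)$, and there is $\alpha>0$ such that $F''(r)+a(x)\ge\alpha$ for all $r\in(-1,1)$ and a.e. $x\in\Omega$.
\end{enumerate}

\begin{remark}
Let $J(x,y)=K(x-y)$ with $K$ even. If $|K|\ln^\nu(e+|K|)$ is locally integrable for some $\nu>2$, then $\Theta(N)\le C\ln^{-\nu}(e+N)$, and \textbf{(H1)} holds. In particular, every $K\in L^p_{\mathrm{loc}}$ with $p>1$ is admissible. This includes $W^{1,1}_{\mathrm{loc}}$, all the Riesz kernels $|x|^{s-d}$ with $s>0$, and, for $d\ge3$, the kernels $\varrho(|x|)/|x|^2$ with $\varrho$ bounded. No sign or smallness condition is imposed on $J$.
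\end{remark}

\begin{remark}
For \eqref{log} one has $F'F'''/(F'')^2=2r\artanh r$, so \textbf{(H2)} holds. It also holds for the Tsallis-type singularities $|F'(r)|=c(1-|r|)^{-\beta}$ with $0<\beta<1$, for which this quotient equals $1+1/\beta$. Assumption \textbf{(H3)} is the standard parabolicity condition for \eqref{NCH}.
\end{remark}

\begin{definition}\label{def:weak}
Let $\phi_0\in L^\infty(\Omega)$ satisfy $\nn{\phi_0}\le1$ and $|\overline{\phi_0}|<1$. A pair $(\phi,\mu)$ is a global weak solution to \eqref{NCH}--\eqref{bc} if, for every $T>0$,
\begin{enumerate}[label=(\roman*)]
\item $\phi\in L^\infty(\Omega\times(0,T))\cap H^1(0,T;V^*)$ and $|\phi|<1$ a.e. in $\Omega\times(0,T)$;
\item $\mu\in L^2(0,T;V)$ and $\mu=a\phi-\JJ\phi+F'(\phi)$ a.e. in $\Omega\times(0,T)$;
\item $\langle\partial_t\phi,v\rangle+(\nabla\mu,\nabla v)=0$ for all $v\in V$, a.e. in $(0,T)$;
\item $\phi(0)=\phi_0$.
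\end{enumerate}
\end{definition}

By (i), $\phi$ is weakly-$*$ continuous in time with values in $L^\infty(\Omega)$. Thus $\phi(t)$ is defined for every $t\ge0$. Whenever $\nn{\phi(t)}<1$, we define $\mu(t)$ by the formula in (ii). Our first result is the following.

\begin{theorem}[Weak solutions and strict separation]\label{th:main}
Assume \textbf{(H1)}--\textbf{(H3)}, and let $M\in[0,1)$. For every $\phi_0$ with $\nn{\phi_0}\le1$ and $|\overline{\phi_0}|\le M$, problem \eqref{NCH}--\eqref{bc} has a unique global weak solution. There is a constant $C$, depending only on $\Omega$, $J$, $a$, $F$ and $M$, such that
\begin{equation}\label{mainbound}
\nn{\mu(t)}+\nn{F'(\phi(t))}\le\frac{C}{\min\{t,1\}},\qquad\forall\,t>0 .
\end{equation}
Consequently, for every $t_0>0$ there is $\delta\in(0,1)$, depending only on $t_0$ and the same quantities, such that
\begin{equation}\label{sep}
\nn{\phi(t)}\le1-\delta,\qquad\forall\,t\ge t_0 .
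\end{equation}
If $\nn{\phi_0}<1$, then \eqref{sep} holds with $t_0=0$, and $\delta$ then depends also on $\nn{\phi_0}$.
\end{theorem}

For the logarithmic potential, the dependence on time and temperature can be made explicit.

\begin{theorem}[Separation rate for the logarithmic potential]\label{th:log}
Let $F$ be given by \eqref{log} with $\theta\in(0,1]$. Assume \textbf{(H1)} and \textbf{(H3)}, and let $\phi_0$ and $M$ be as in Theorem \ref{th:main}. For every $\gamma>1$ there is a constant $C$, depending only on $\Omega$, $J$, $\nn{a}$, $\alpha$, $M$ and $\gamma$, such that
\begin{equation}\label{logbound}
\nn{\mu(t)}\le C+\frac{\gamma\theta}{2}\ln\frac1{\min\{t,1\}},\qquad 1-\nn{\phi(t)}\ge e^{-C/\theta}\min\{t,1\}^\gamma,\qquad\forall\,t>0 .
\end{equation}
If $\phi_0=-1$ on some ball, then $1-\nn{\phi(t)}=O(t\ln(1/t))$ as $t\to0^+$. Hence the second estimate fails for every $\gamma<1$.
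\end{theorem}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof1}

We set
\[
A=\max\{2,\nn{a},\Theta(0)\},
\]
so that $\nn{\JJ v}\le A\nn{v}$. The kernel will enter the proof only through this bound, its symmetry, and the next lemma.

\begin{lemma}\label{lem:kernel}
There is a constant $C_1=C_1(\Omega,J,\alpha)$ such that
\begin{equation}\label{ehrling}
2|(\JJ v,v)|\le\alpha\|v\|^2+C_1\|v\|_*^2\qquad\text{for all } v\in L^2(\Omega)\text{ with }\overline v=0 .
\end{equation}
Moreover,
\begin{equation}\label{split}
\nn{\JJ v}\le N|\Omega|^{1/2}\|v\|+\Theta(N)\nn{v},\qquad\forall\,v\in L^\infty(\Omega),\ \forall\,N>0 .
\end{equation}
\end{lemma}
\begin{proof}
Split $J$ according to whether $|J|\le N$ or $|J|>N$. This gives \eqref{split} at once. On $L^2(\Omega)$, the first part defines a Hilbert--Schmidt operator, and the second has norm at most $\Theta(N)$ by Schur's test. Since $\Theta$ is nonincreasing, \textbf{(H1)} implies $\Theta(N)\to0$ as $N\to\infty$. Thus $\JJ$ is compact on $L^2(\Omega)$. If \eqref{ehrling} failed for every $C_1$, there would be functions $v_n$ with $\|v_n\|=1$, $\|v_n\|_*\to0$ and $2|(\JJ v_n,v_n)|>\alpha$. But then $v_n\rightharpoonup0$ in $L^2(\Omega)$, so $\JJ v_n\to0$ strongly, a contradiction.
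\end{proof}

\subsection{A regularized problem}

For $\lambda\in(0,1)$ we consider
\begin{equation}\label{reg}
\begin{cases}
\partial_t\phi_\lambda=\Dl\mu_\lambda,\\
\mu_\lambda=a\phi_\lambda-\JJ\phi_\lambda+F'(\phi_\lambda),\\
\phi_\lambda(0)=(1-\lambda)\phi_0+\lambda\overline{\phi_0}.
\end{cases}
\end{equation}
This is the viscous Cahn--Hilliard equation, written as an ordinary differential equation in the open unit ball $\mathcal B$ of $L^\infty(\Omega)$. The initial datum lies in $\mathcal B$, and its norm does not exceed $\nn{\phi_0}$. The vector field is of class $\mathcal C^1$ on $\mathcal B$, and it is Lipschitz on every concentric ball of radius less than one. Hence \eqref{reg} has a unique maximal solution
\[
\phi_\lambda\in\mathcal C^2([0,T_\lambda);L^\infty(\Omega)),
\]
and $\limsup_{t\to T_\lambda}\nn{\phi_\lambda(t)}=1$ if $T_\lambda<\infty$. The mean of $\phi_\lambda$ is constant and equal to $\overline{\phi_0}$. By \eqref{inverse},
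\begin{equation}\label{regN}
(\NN+\lambda)\partial_t\phi_\lambda=-(\mu_\lambda-\overline{\mu_\lambda}).
\end{equation}
Unless otherwise stated, the constants below are independent of $\lambda$.

\subsection{Uniform estimates}

Since $\JJ$ is symmetric, testing \eqref{regN} with $\partial_t\phi_\lambda$ gives
\[
\frac{\mathrm d}{\mathrm dt}\mathcal E(\phi_\lambda)+E=0,\qquad\text{where }\ E=\|\partial_t\phi_\lambda\|_*^2+\lambda\|\partial_t\phi_\lambda\|^2 .
\]
On $\mathcal B$ we have $|\mathcal E|\le(\max|F|+A)|\Omega|$. Therefore
\begin{equation}\label{diss}
\int_0^{T_\lambda}E(t)\dd t\le C_0:=2(\max|F|+A)|\Omega| .
\end{equation}
From this we derive a modulus of continuity in time for the interaction term. For $T\in(0,T_\lambda)$ and $n\ge0$, we set
\begin{equation}\label{times}
\tau=\min\{T,1\},\qquad t_n=T-2^{-n}\tau,\qquad\omega_n=\sup_{t\in[t_n,T]}\nn{\JJ\phi_\lambda(t)-\JJ\phi_\lambda(T)} .
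\end{equation}

\begin{lemma}\label{lem:dini}
There is a constant $S$, depending only on $\Omega$, $J$, $A$, $\alpha$ and an upper bound for $\max|F|$, such that $\sum_{n\ge0}\sqrt{\omega_n}\le S$ for every $T\in(0,T_\lambda)$.
\end{lemma}
\begin{proof}
Let $v=\partial_t\phi_\lambda$. We differentiate \eqref{regN} in time and test with $v$, which has zero mean. This yields
\[
\frac12E'+\int_\Omega\big(F''(\phi_\lambda)+a\big)v^2\dd x=(\JJ v,v).
\]
By \textbf{(H3)} and \eqref{ehrling}, it follows that $E'+\alpha\|v\|^2\le C_1E$. We multiply this inequality by $\min\{2t/\tau,1\}$, integrate over $(0,T)$ and use \eqref{diss}. Since $\tau\le1$, we find
\[
\alpha\int_{\tau/2}^T\|v\|^2\dd t\le\Big(\frac2\tau+C_1\Big)C_0\le\frac{(2+C_1)C_0}{\tau}.
\]
If $n\ge1$, then $t_n\ge\tau/2$. The Cauchy--Schwarz inequality thus gives
\[
\|\phi_\lambda(t)-\phi_\lambda(T)\|\le C2^{-n/2},\qquad\forall\,t\in[t_n,T],
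\]
with $C$ independent of $\tau$. Choosing $N=2^{n/4}$ in \eqref{split}, we obtain
\[
\omega_n\le C2^{-n/4}+2\Theta(2^{n/4}),\qquad n\ge1 .
\]
In addition, $\omega_0\le2A$. Finally, the monotonicity of $\Theta$ implies
\[
\sum_{n\ge1}\sqrt{\Theta(2^{n/4})}\le\frac4{\ln2}\int_1^\infty\sqrt{\Theta(N)}\,\frac{\dd N}N,
\]
and the right-hand side is finite by \textbf{(H1)}.
\end{proof}

\subsection{The frozen problem}\label{sub:frozen}

In this subsection $g\in L^\infty(\Omega)$ is a fixed function with $\nn{g}\le A$, and
\[
h(x,r)=F'(r)+a(x)r-g(x).
\]
For a.e. $x$, the map $h(x,\cdot)$ is an increasing bijection from $(-1,1)$ onto $\mathbb{R}$, and
\begin{equation}\label{hF}
|h(x,r)-F'(r)|\le2A .
\end{equation}
The \emph{frozen problem} is the ordinary differential equation in $\mathcal B$
\begin{equation}\label{frozen}
\partial_tw=\Dl\psi,\qquad\psi=h(\cdot,w).
\end{equation}
As $g$ does not depend on time, $\psi$ satisfies
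\begin{equation}\label{psieq}
\partial_t\psi=b\Dl\psi,\qquad b=F''(w)+a\ge\alpha .
\end{equation}
By Lemma \ref{lem:comp}(ii), the function $t\mapsto\nn{\psi(t)}$ is nonincreasing. In view of \eqref{hF}, every solution of \eqref{frozen} is therefore global and stays in a ball of radius less than one.

To compare two solutions, we introduce the gap between the graph of $F'$ and its tangent line at $r$,
\[
B(r,\widehat r)=F''(r)(\widehat r-r)-\big(F'(\widehat r)-F'(r)\big).
\]
The next lemma is the core of the argument.

\begin{lemma}\label{lem:bernstein}
Let $(w,\psi)$ and $(\widehat w,\widehat\psi)$ solve \eqref{frozen} for $t\ge0$. Suppose that
\begin{equation}\label{close}
\nn{\widehat\psi(0)}\le k,\qquad w(0)-\widehat w(0)=\Dl D_0,\qquad\nn{D_0}\le\rho .
\end{equation}
Let $\beta,\eta>0$ be such that, for a.e. $x$, all $r,\widehat r\in(-1,1)$ and both choices of sign,
\begin{equation}\label{cond}
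h(x,r)=\mp(k+q),\quad q>\eta,\quad|h(x,\widehat r)|\le k\qquad\Longrightarrow\qquad\pm\beta B(r,\widehat r)\ge q .
\end{equation}
Then
\[
\nn{\psi(t)}\le k+\eta+\frac{2\beta\rho}{t},\qquad\forall\,t>0 .
\]
\end{lemma}
\begin{proof}
Note first that $\nn{\widehat\psi(t)}\le k$ for all $t\ge0$.

\textbf{Step 1.} Define
\[
D(t)=D_0+\int_0^t\big(\psi(s)-\widehat\psi(s)\big)\dd s .
\]
Then $\Dl D=w-\widehat w$. Consequently,
\[
\partial_tD=h(\cdot,w)-h(\cdot,\widehat w)=\widehat b\,\Dl D,\qquad\widehat b=a+\int_0^1F''\big(\widehat w+s(w-\widehat w)\big)\dd s .
\]
The coefficient $\widehat b$ is bounded and positive, so Lemma \ref{lem:comp}(ii) gives $\nn{D(t)}\le\rho$ for all $t\ge0$.

\textbf{Step 2.} Consider the function
\[
Y=t(\psi+k+\eta)+\beta(D+\rho),
\]
which is nonnegative at $t=0$. With $b$ as in \eqref{psieq}, we compute
\begin{align*}
\partial_tY-b\Dl Y&=\psi+k+\eta+\beta\big[\psi-\widehat\psi-b(w-\widehat w)\big]\\
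&=\psi+k+\eta+\beta B(w,\widehat w).
\end{align*}
In the last line we used that the terms containing $a$ and $g$ cancel. Since $D+\rho\ge0$, on the set $\{Y<0\}$ we have $\psi=-(k+q)$ with $q>\eta$. There, by \eqref{cond},
\[
\partial_tY-b\Dl Y=-q+\eta+\beta B(w,\widehat w)\ge0 .
\]
Lemma \ref{lem:comp}(i) shows that $Y\ge0$. As $D+\rho\le2\rho$, we conclude that $\psi\ge-k-\eta-2\beta\rho/t$.

\textbf{Step 3.} The function $Z=t(k+\eta-\psi)+\beta(\rho-D)$ satisfies
\[
\partial_tZ-b\Dl Z=k+\eta-\psi-\beta B(w,\widehat w).
\]
The same reasoning, with the other sign in \eqref{cond}, gives $Z\ge0$ and hence the upper bound for $\psi$.
\end{proof}

We now verify \eqref{cond}. Near $r=-1$ we have $F'<0$, so \textbf{(H2)} gives $F'''\le0$. Thus $F''$ is nonincreasing there, and it tends to $+\infty$ as $r\to-1$ because $F'\to-\infty$. Moreover,
\begin{equation}\label{mono}
\Big(\frac{F''}{|F'|^{\kappa}}\Big)'=\frac{\kappa(F'')^2-F'F'''}{|F'|^{\kappa+1}}\le0 .
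\end{equation}
Since $\kappa>1$, it follows that $F''/|F'|\to+\infty$ as $r\to-1$. The potential $r\mapsto F(-r)$ also satisfies \textbf{(H2)}. We can therefore fix first $\sigma\in(0,1/4)$ and then $k_*\ge4A$ so that the following two properties hold, both for $F$ and for $r\mapsto F(-r)$:
\begin{align}
&F'<0,\quad F''\ge A,\quad F'F'''\ge(F'')^2\qquad\text{on }(-1,-1+2\sigma],\label{P1}\\
&F'(r)\le-k_*/2\qquad\Longrightarrow\qquad r\le-1+\sigma\ \text{ and }\ \sigma F''(r)\ge5|F'(r)| .\label{P2}
\end{align}

\begin{lemma}\label{lem:gap}
Let $k\ge k_*$ and $q>0$. If $h(x,r)=\mp(k+q)$ and $|h(x,\widehat r)|\le k$, then
\[
\pm B(r,\widehat r)\ge\frac{q^2}{16(k+q)} .
\]
\end{lemma}
\begin{proof}
Replacing $r$, $\widehat r$, $g$ and $F$ by $-r$, $-\widehat r$, $-g$ and $F(-\,\cdot)$ changes the signs of both $h$ and $B$. It thus suffices to treat the case $h(x,r)=-(k+q)$, in which $\widehat r>r$. Put $\xi=-F'(r)$. From \eqref{hF} and $k\ge4A$ we get
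\[
\frac{k+q}{2}\le\xi\le2(k+q).
\]
In particular, the conclusions of \eqref{P2} hold at $r$.

Suppose first that $\widehat r\le-1+2\sigma$. By \eqref{P1} and the computation \eqref{mono} with $\kappa=1$, the quotient $F''/|F'|$ is nonincreasing on $[r,\widehat r]$. For $y$ in this interval we have $0<|F'(y)|\le\xi$, and so
\[
F''(r)-F''(y)\ge F''(y)\,\frac{\xi-|F'(y)|}{|F'(y)|}\ge\frac{F''(y)\big(F'(y)-F'(r)\big)}{\xi} .
\]
Integration over $[r,\widehat r]$ gives
\[
B(r,\widehat r)\ge\frac{\big(F'(\widehat r)-F'(r)\big)^2}{2\xi}.
\]
Since $|a|\le A\le F''$ on $[r,\widehat r]$, we also have $q\le h(x,\widehat r)-h(x,r)\le2\big(F'(\widehat r)-F'(r)\big)$. Hence $B(r,\widehat r)\ge q^2/(8\xi)\ge q^2/(16(k+q))$.

Suppose now that $\widehat r>-1+2\sigma$. Then $\widehat r-r\ge\sigma$ and $F'(\widehat r)\le k+2A\le3\xi$. By \eqref{P2},
\[
B(r,\widehat r)\ge\sigma F''(r)-4\xi\ge\xi\ge\frac{k+q}2,
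\]
which is stronger than the claimed bound.
\end{proof}

Combining the last two lemmas, we obtain a regularizing effect whose constant is universal.

\begin{proposition}\label{prop:smoothing}
Let $(w,\psi)$ and $(\widehat w,\widehat\psi)$ solve \eqref{frozen} for $t\ge0$, and let \eqref{close} hold with $k\ge k_*$. Then
\[
\sqrt{\nn{\psi(t)}}\le\sqrt k+\sqrt{\frac{32\rho}{t}},\qquad\forall\,t>0 .
\]
\end{proposition}
\begin{proof}
We may assume that $\rho>0$. For any $s>0$, let $\beta=16+s$ and $\eta=16k/s$. If $q>\eta$, then $\beta q\ge16(k+q)$, so \eqref{cond} follows from Lemma \ref{lem:gap}. Lemma \ref{lem:bernstein} then yields
\[
\nn{\psi(t)}\le k+\frac{16k}{s}+\frac{32\rho}{t}+\frac{2s\rho}{t}.
\]
For $s=\sqrt{8kt/\rho}$, the right-hand side equals $\big(\sqrt k+\sqrt{32\rho/t}\big)^2$.
\end{proof}

\subsection{A uniform bound on the chemical potential}\label{sub:bound}

We return to \eqref{reg}. Fix $T\in(0,T_\lambda)$ and recall the notation \eqref{times}. We apply the results of Subsection \ref{sub:frozen} with
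\[
g=\JJ\phi_\lambda(T).
\]
For $n\ge0$, let $(w_n,\psi_n)$ be the solution of \eqref{frozen} on $[t_n,\infty)$ with $w_n(t_n)=\phi_\lambda(t_n)$. The next result reduces the estimate of $\mu_\lambda(T)$ to an estimate for the first of these solutions.

\begin{proposition}\label{prop:iter}
If $k_0\ge k_*$ and $\nn{\psi_0(t_1)}\le k_0$, then
\[
\sqrt{\nn{\mu_\lambda(T)}}\le\sqrt{k_0}+8S .
\]
\end{proposition}
\begin{proof}
\textbf{Step 1.} For $t\in[t_n,T]$ define
\[
D_n(t)=\int_{t_n}^t\big(\mu_\lambda(s)-\psi_n(s)\big)\dd s,
\]
so that $\Dl D_n=\phi_\lambda-w_n$. We have $\mu_\lambda=h(\cdot,\phi_\lambda)+e$, where $e(t)=\JJ\phi_\lambda(T)-\JJ\phi_\lambda(t)$. Hence
\[
\partial_tD_n=b_n\Dl D_n+e,\qquad b_n=a+\int_0^1F''\big(w_n+s(\phi_\lambda-w_n)\big)\dd s .
\]
On $[t_n,T]$, the coefficient $b_n$ is bounded and positive, and $\nn{e}\le\omega_n$. Since $w_{n+1}(t_{n+1})=\phi_\lambda(t_{n+1})$, Lemma \ref{lem:comp}(ii) gives
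\begin{equation}\label{consecutive}
w_{n+1}(t_{n+1})-w_n(t_{n+1})=\Dl D_n(t_{n+1}),\qquad\nn{D_n(t_{n+1})}\le2^{-n-1}\tau\omega_n .
\end{equation}

\textbf{Step 2.} Define $k_n$ recursively by $\sqrt{k_{n+1}}=\sqrt{k_n}+8\sqrt{\omega_n}$. We claim that
\begin{equation}\label{induction}
\nn{\psi_n(t_{n+1})}\le k_n,\qquad\forall\,n\ge0 .
\end{equation}
For $n=0$ this is the hypothesis. Suppose that it holds for some $n$. We apply Proposition \ref{prop:smoothing} to $w=w_{n+1}$ and $\widehat w=w_n$, taking $t_{n+1}$ as the initial time. By \eqref{consecutive}, condition \eqref{close} holds with $k=k_n$ and $\rho=2^{-n-1}\tau\omega_n$. At time $t_{n+2}$, the elapsed time is $2^{-n-2}\tau$. Therefore
\[
\sqrt{\nn{\psi_{n+1}(t_{n+2})}}\le\sqrt{k_n}+\sqrt{64\omega_n}=\sqrt{k_{n+1}},
\]
which proves \eqref{induction}. Since $\nn{\psi_n(\cdot)}$ is nonincreasing, Lemma \ref{lem:dini} now gives
\begin{equation}\label{psiT}
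\sqrt{\nn{\psi_n(T)}}\le\sqrt{k_0}+8S,\qquad\forall\,n\ge0 .
\end{equation}

\textbf{Step 3.} It remains to let $n\to\infty$, with $\lambda$ and $T$ fixed. The number $L=\max_{t\in[0,T]}\nn{h(\cdot,\phi_\lambda(t))}$ is finite, and $\nn{\psi_n(t)}\le L$ for all $t\ge t_n$. Thus
\[
\nn{w_n(T)-\phi_\lambda(t_n)}\le2\lambda^{-1}L\,2^{-n}\tau,
\]
and so $w_n(T)\to\phi_\lambda(T)$ in $L^\infty(\Omega)$. It follows that $\psi_n(T)\to h(\cdot,\phi_\lambda(T))=\mu_\lambda(T)$ in $L^\infty(\Omega)$. The assertion is now a consequence of \eqref{psiT}.
\end{proof}

To estimate $\psi_0$, we compare $w_0$ with a stationary solution. For $c\in\mathbb{R}$, define $\widehat w_c\in\mathcal B$ by $h(x,\widehat w_c(x))=c$. This is a stationary solution of \eqref{frozen}, and its mean depends continuously on $c$. Let
\begin{equation}\label{kM}
k=\max\Big\{k_*,\ 2A+\max_{|r|\le M}|F'(r)|\Big\} .
\end{equation}
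Then $|h(x,\overline{\phi_0})|\le k$, that is, $\widehat w_{-k}\le\overline{\phi_0}\le\widehat w_k$. Hence there is $c\in[-k,k]$ such that $\widehat w_c$ has mean $\overline{\phi_0}$. By \eqref{inverse} and \eqref{Ninf}, the function $D_0=-(\NN+\lambda)(w_0(t_0)-\widehat w_c)$ satisfies
\begin{equation}\label{first}
w_0(t_0)-\widehat w_c=\Dl D_0,\qquad\nn{D_0}\le\rho_\Omega:=2(C_\Omega+1).
\end{equation}
Since $t_1-t_0=\tau/2$, Proposition \ref{prop:smoothing} shows that we may take $\sqrt{k_0}=\sqrt k+8\sqrt{\rho_\Omega/\tau}$ in Proposition \ref{prop:iter}. We conclude that
\begin{equation}\label{mulambda}
\nn{\mu_\lambda(T)}\le\frac{C}{\min\{T,1\}},\qquad\forall\,T\in(0,T_\lambda),
\end{equation}
where $C$ depends only on $\Omega$, $J$, $a$, $F$ and $M$. If $T_\lambda$ were finite, this would bound $F'(\phi_\lambda)$ uniformly on $[T_\lambda/2,T_\lambda)$, contradicting maximality. Thus $T_\lambda=\infty$.

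Finally, suppose that $\nn{\phi_0}<1$ and $T\le1$. Then $t_0=0$ in \eqref{times}, and
\[
\nn{\psi_0(t_1)}\le\nn{\psi_0(0)}\le2A+\max_{|r|\le\nn{\phi_0}}|F'(r)| .
\]
Proposition \ref{prop:iter} and \eqref{mulambda} then give
\begin{equation}\label{muzero}
\sup_{T\ge0}\nn{\mu_\lambda(T)}\le C,
\end{equation}
where $C$ now depends also on $\nn{\phi_0}$.

\subsection{Existence and separation of weak solutions}\label{sub:limit}

Fix $T>0$, and let
\[
\widetilde\mu_\lambda=R_\lambda\mu_\lambda=\mu_\lambda+\lambda\partial_t\phi_\lambda .
\]
This function takes values in $V$ and satisfies
\begin{equation}\label{weaklambda}
(\partial_t\phi_\lambda,v)+(\nabla\widetilde\mu_\lambda,\nabla v)=0,\qquad\forall\,v\in V .
\end{equation}
In particular, $\|\nabla\widetilde\mu_\lambda\|=\|\partial_t\phi_\lambda\|_*$. By \eqref{diss} and the Poincar\'e--Wirtinger inequality, $\partial_t\phi_\lambda$ is bounded in $L^2(0,T;V^*)$, the functions $\nabla\widetilde\mu_\lambda$ and $\mu_\lambda-\overline{\mu_\lambda}$ are bounded in $L^2(\Omega\times(0,T))$, and
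\begin{equation}\label{visc}
\|\lambda\partial_t\phi_\lambda\|_{L^2(\Omega\times(0,T))}\le\sqrt{C_0\lambda}.
\end{equation}
To control the mean of $\mu_\lambda$, we use the standard inequality (cf. \cite{MZ})
\[
|F'(r)|\le CF'(r)(r-\overline{\phi_0})+C,\qquad\forall\,r\in(-1,1).
\]
It holds because $F'(r)(r-\overline{\phi_0})\ge\frac12(1-M)|F'(r)|$ near $\pm1$. Since $|\mu_\lambda-F'(\phi_\lambda)|\le2A$, it yields
\[
|\overline{\mu_\lambda}|\le C+C\big(\mu_\lambda-\overline{\mu_\lambda},\phi_\lambda-\overline{\phi_0}\big)\le C\big(1+\|\mu_\lambda-\overline{\mu_\lambda}\|\big).
\]
Hence $\widetilde\mu_\lambda$ is bounded in $L^2(0,T;V)$, and $F'(\phi_\lambda)$ is bounded in $L^2(\Omega\times(0,T))$.

Next, let $v=\phi_\lambda-\phi_{\lambda'}$, which has zero mean. We subtract the two equations \eqref{regN} and test with $v$. Using \textbf{(H3)}, \eqref{ehrling} and $|v|\le2$, we get
\begin{equation}\label{cauchy}
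\frac{\mathrm d}{\mathrm dt}\|v\|_*^2+\alpha\|v\|^2\le C_1\|v\|_*^2+C\big(\|\lambda\partial_t\phi_\lambda\|+\|\lambda'\partial_t\phi_{\lambda'}\|\big).
\end{equation}
By \eqref{visc} and Gronwall's lemma, $\phi_\lambda$ converges as $\lambda\to0^+$ to some function $\phi$, both in $\mathcal C([0,T];V^*)$ and in $L^2(\Omega\times(0,T))$. Moreover, $\phi(0)=\phi_0$. Along a subsequence, $\phi_\lambda\to\phi$ almost everywhere and $\widetilde\mu_\lambda\rightharpoonup\mu$ in $L^2(0,T;V)$. The bound on $F'(\phi_\lambda)$ and Fatou's lemma imply that $|\phi|<1$ almost everywhere. Then $F'(\phi_\lambda)\rightharpoonup F'(\phi)$ in $L^2(\Omega\times(0,T))$. We can now pass to the limit in \eqref{weaklambda} and in the definition of $\mu_\lambda$. Since $T$ is arbitrary, $(\phi,\mu)$ is a global weak solution.

For every $t>0$, we have $\phi_\lambda(t)\to\phi(t)$ weakly-$*$ in $L^\infty(\Omega)$. The function $r\mapsto a(x)r+F'(r)$ is increasing. Therefore, for each $L>0$, the set
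\begin{equation}\label{convexset}
\big\{v\in\mathcal B:\ |av+F'(v)|\le L\ \text{a.e. in }\Omega\big\}
\end{equation}
is an order interval of $L^\infty(\Omega)$, and so it is weakly-$*$ closed. If $\nn{\mu_\lambda(t)}\le L_0$ for all $\lambda$, then $\phi_\lambda(t)$ belongs to \eqref{convexset} with $L=L_0+A$, and hence so does $\phi(t)$. This gives
\begin{equation}\label{transfer}
\nn{\mu(t)}\le L_0+2A,\qquad\nn{F'(\phi(t))}\le L_0+2A .
\end{equation}
Thus \eqref{mulambda} implies \eqref{mainbound}, and \eqref{sep} follows because $|F'(r)|\to\infty$ as $r\to\pm1$. In the same way, \eqref{muzero} gives \eqref{sep} with $t_0=0$ when $\nn{\phi_0}<1$.

\subsection{Uniqueness of weak solutions}

Let $(\phi_1,\mu_1)$ and $(\phi_2,\mu_2)$ be weak solutions with the same initial datum. Their difference $v=\phi_1-\phi_2$ has zero mean. Testing its equation with $\NN v$, we find
\[
\frac12\frac{\mathrm d}{\mathrm dt}\|v\|_*^2+(\mu_1-\mu_2,v)=0 .
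\]
By \textbf{(H3)} and \eqref{ehrling}, inequality \eqref{cauchy} holds without its last term. Gronwall's lemma gives $v=0$, and then $\mu_1=\mu_2$. This establishes Theorem \ref{th:main}. \hfill$\square$

\section{Proof of Theorem \ref{th:log}}\label{sec:proof2}

For the potential \eqref{log} we have
\[
F'(r)=\theta\artanh r,\qquad F''(r)=\frac{\theta}{1-r^2}\ge\frac{\theta}{2(1-|r|)},
\]
and
\begin{equation}\label{tanh}
e^{-2|F'(r)|/\theta}\le1-|r|\le2e^{-2|F'(r)|/\theta} .
\end{equation}
Since $F$ is even, it suffices to check all structural conditions near $r=-1$. In this section, constants are independent of both $\lambda$ and $\theta\in(0,1]$.

\textbf{Step 1.} We show that the constants of Section \ref{sec:proof1} can be chosen independently of $\theta$. This is true for $S$, because $|F|\le\ln2$. We claim that \eqref{P1} and \eqref{P2} hold with
\[
\sigma=\frac{\theta}{4A}\le\frac18,\qquad k_*=80A .
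\]
Indeed, on $(-1,-1+2\sigma]$ we have $F'<0$ and $F''\ge\theta/(4\sigma)=A$. There we also have $F'F'''/(F'')^2=2r\artanh r\ge2r^2>1$, so \eqref{P1} holds. Next, let $\xi=-F'(r)\ge40A$. By \eqref{tanh} and the inequality $e^{2y}\ge2y^2$ for $y\ge0$,
\[
1+r\le\frac{\theta^2}{\xi^2}\le\sigma,\qquad\sigma F''(r)\ge\frac{\sigma\xi^2}{2\theta}=\frac{\xi^2}{8A}\ge5\xi .
\]
This is \eqref{P2}. The number $k$ in \eqref{kM} can then be replaced by $k=\max\{80A,\,2A+\artanh M\}$, which does not depend on $\theta$.

\textbf{Step 2.} We improve the estimate of $\psi_0$ in Subsection \ref{sub:bound}, by applying Lemma \ref{lem:bernstein} with $\beta=\tau$. Let $k'=k+2A$ and $p=\sqrt\gamma>1$. Suppose that $h(x,r)=-(k+q)$ with $q>0$, and that $|h(x,\widehat r)|\le k$. Put $y=-F'(r)-k'$. From \eqref{hF} we get $y\ge q-4A$ and $|F'(\widehat r)|\le k'$. Since $\widehat r>r$ and $r<0$, estimate \eqref{tanh} gives
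\[
F''(r)(\widehat r-r)\ge\frac\theta2\Big(\frac{1+\widehat r}{1+r}-1\Big)\ge\frac\theta4e^{2y/\theta}-\frac12 .
\]
As $F'(\widehat r)-F'(r)\le y+2k'$, we deduce that
\[
B(r,\widehat r)\ge\frac\theta4e^{2y/\theta}-y-2k'-1 .
\]
If $y\ge\frac{p\theta}2\ln(1/\tau)$, then
\[
\tau e^{2y/\theta}\ge e^{2(1-1/p)y/\theta}\ge\frac{2(1-1/p)^2y^2}{\theta^2}.
\]
Since $\theta\le1$ and $\tau\le1$, it follows that
\[
\tau B(r,\widehat r)\ge\frac12\Big(1-\frac1p\Big)^2y^2-y-2k'-1 .
\]
The right-hand side is at least $y+4A\ge q$ as soon as $y\ge y_*$, where $y_*>0$ depends only on $p$, $k$ and $A$. Therefore \eqref{cond} holds with
\[
\beta=\tau,\qquad\eta=4A+y_*+\frac{p\theta}2\ln\frac1\tau .
\]

\textbf{Step 3.} We apply Lemma \ref{lem:bernstein} to $w_0$ and $\widehat w_c$, using \eqref{first} and $t_1-t_0=\tau/2$. This gives
\[
\nn{\psi_0(t_1)}\le k_0:=k+\eta+4\rho_\Omega\le C+\frac{p\theta}2\ln\frac1\tau .
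\]
By Proposition \ref{prop:iter} and Young's inequality,
\[
\nn{\mu_\lambda(T)}\le\big(\sqrt{k_0}+8S\big)^2\le pk_0+C\le C+\frac{\gamma\theta}2\ln\frac1\tau,\qquad\tau=\min\{T,1\}.
\]
Thanks to \eqref{transfer}, the same bound holds for $\nn{\mu(T)}$ and $\nn{F'(\phi(T))}$, with a larger constant $C$. Together with \eqref{tanh}, this proves \eqref{logbound}.

\textbf{Step 4.} Suppose that $\phi_0=-1$ on a ball contained in $\Omega$. Choose a smooth function $\chi\ge0$ with compact support in this ball and with $\int_\Omega\chi\dd x=1$. Testing the equation with $\chi$ and using the first estimate in \eqref{logbound}, we find
\[
1-\nn{\phi(t)}\le\big(1+\phi(t),\chi\big)=\int_0^t\big(\mu(s),\Delta\chi\big)\dd s\le C\|\Delta\chi\|_{L^1(\Omega)}\,t\ln\frac et,\qquad\forall\,t\in(0,1].
\]
This is the last assertion of Theorem \ref{th:log}. \hfill$\square$

\end{document}
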